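\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\lead}{\operatorname{lead}}

\title{A Combinatorial Formula for the Analytic Spread of\\
Binomial Edge Ideals of Pairs of Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

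\begin{document}
\maketitle

\begin{abstract}
A pair of graphs $G,H$ selects a set of $2\times2$ minors of a generic matrix, and these minors generate the binomial edge ideal $J_{G,H}$. Landsittel and Nevo~\cite{LN26} asked for a combinatorial characterization of the analytic spread of $J_{G,H}$, which is the largest number of selected minors that are algebraically independent. We give such a characterization for all pairs of graphs and over every field.

It suffices to treat connected graphs. If both contain a cycle, the analytic spread is $|V(G)||V(H)|$, less one for each leaf and one for each of the two graphs that is bipartite. If $G$ is a tree, it is the largest rank of a graph built from acyclic orientations of $H$, which extends a theorem of Bernstein for a single edge. As a corollary, we prove the conjecture of Landsittel and Nevo that the minors form a transcendence basis exactly when $G$ and $H$ are disjoint unions of odd cycles. The main tool is a theorem about binomials with unimodular exponent differences: their algebraic independence is always witnessed by leading monomials.
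\end{abstract}

\tableofcontents

\section{Introduction}

The analytic spread $\ell(I)$ of an ideal $I$ is the Krull dimension of its special fiber ring. It was introduced by Northcott and Rees~\cite{NR54}, and it governs how fast the number of generators of $I^t$ grows with $t$. When $I$ is generated by forms of one degree in a polynomial ring over a field $\F$, the special fiber ring is the $\F$-algebra generated by those forms. So $\ell(I)$ is their transcendence degree over $\F$. This paper computes it for the following ideals. All graphs are finite and simple, and have no isolated vertices.

\begin{definition}[\cite{EHHQ14}]
Let $G$ be a graph on $[m]$, let $H$ be a graph on $[n]$, and let $X=(x_{ia})$ be an $m\times n$ matrix of indeterminates. The \emph{minors of $(G,H)$} are the binomials
\[
p_{ij,ab}=x_{ia}x_{jb}-x_{ib}x_{ja},\qquad ij\in E(G),\quad ab\in E(H).
\]
The ideal $J_{G,H}\subseteq\F[X]$ that they generate is the \emph{binomial edge ideal of the pair $(G,H)$}.
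\end{definition}

Taking one graph to be a single edge gives the binomial edge ideals of \cite{HHHKR10,Oht11}. Taking it to be complete gives the generalized binomial edge ideals of \cite{Rau13}, and taking both graphs to be paths gives the ideal of adjacent $2$-minors. Landsittel and Nevo began a systematic study of $\ell(J_{G,H})$ and posed the following problem.

\begin{problem}[{\cite[Problem 1.3]{LN26}}]\label{prob:main}
Characterize $\ell(J_{G,H})$ in combinatorial terms.
\end{problem}

\subsection{A Formula for Every Pair of Graphs}

Different pairs of connected components involve disjoint sets of variables. Hence $\ell(J_{G,H})$ is the sum of $\ell(J_{G',H'})$ over all components $G'$ of $G$ and $H'$ of $H$. Transposing $X$ shows that $\ell(J_{G,H})=\ell(J_{H,G})$. This leaves two cases: both graphs are connected and contain a cycle, or $G$ is a tree.

\begin{definition}
For a connected graph $G$, let $\lambda(G)$ be its number of leaves. Let $\beta(G)$ be $1$ if $G$ is bipartite and $0$ otherwise. Put $\sigma(G)=\lambda(G)+\beta(G)$.
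\end{definition}

\begin{theorem}\label{thm:cyclic}
Let $G$ and $H$ be connected graphs on $m$ and $n$ vertices, each containing a cycle. Over every field,
\[
\ell(J_{G,H})=mn-\sigma(G)-\sigma(H).
\]
\end{theorem}

For trees the answer depends on finer features of $H$. Write each edge of a tree $T$ on $[m]$ as $ij$ with $i<j$.

\begin{definition}
An \emph{orientation system} $\cO$ for $(T,H)$ assigns an acyclic orientation $O_{ij}$ of $H$ to each edge $ij$ of $T$. The graph $\Gamma_\cO$ has vertex set $[m]\times[n]$. It has an edge between $(i,a)$ and $(j,b)$ for every edge $ij$ of $T$ and every arc $a\to b$ of $O_{ij}$.
\end{definition}

Thus $\Gamma_\cO$ contains one of the two diagonals of each minor of $(T,H)$. Let $\kappa(\Gamma)$ be the number of connected components of a graph $\Gamma$, counting isolated vertices.

\begin{theorem}\label{thm:tree}
Let $T$ be a tree on $m\ge2$ vertices and let $H$ be a graph on $n$ vertices. Over every field,
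\[
\ell(J_{T,H})=mn-\min_{\cO}\kappa(\Gamma_\cO),
\]
where $\cO$ ranges over all orientation systems. Moreover, a set of minors of $(T,H)$ is algebraically independent if and only if, for some $\cO$, the corresponding edges of $\Gamma_\cO$ form a forest.
\end{theorem}

Together, Theorems~\ref{thm:cyclic} and~\ref{thm:tree} solve Problem~\ref{prob:main}. They also give the corollary below. Part (a) answers Problem~1.7 of \cite{LN26}, and part (c) is Conjecture~1.10 of \cite{LN26}.

\begin{corollary}\label{cor:main}
Let $G$ and $H$ be graphs on $m$ and $n$ vertices. The following hold over every field.
\begin{enumerate}
\item[(a)] Suppose $G$ and $H$ are connected. Then $\ell(J_{G,H})=|E(G)||E(H)|$ if and only if both are odd cycles, or one is a tree and $\Gamma_\cO$ is a forest for some orientation system $\cO$.
\item[(b)] $\ell(J_{G,H})=mn$ if and only if neither graph has a leaf or a bipartite component.
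\item[(c)] $\ell(J_{G,H})=|E(G)||E(H)|=mn$ if and only if both graphs are disjoint unions of odd cycles.
\end{enumerate}
\end{corollary}

\subsubsection{Previous Work}

When $G=K_2$, the Jacobian of the minors is Kalai's $2$-hyperconnectivity matrix of $H$~\cite{Kal85}. Bernstein~\cite{Ber17} proved that $H$ is independent in the resulting matroid exactly when it has an acyclic orientation with no alternating closed trail. Landsittel and Nevo deduced a characterization of $\ell(J_{K_2,H})$ in characteristic zero and in large characteristic. They also obtained exact values for several families of pairs, and strict inequalities for others. The case of two cycles is the subject of their Conjecture~6.8, which is based on computer experiments. Table~\ref{tab:prior} summarizes these results.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|l|}
\hline
& $G$ & $H$ & $\ell(J_{G,H})$\\ \hline
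\cite{Ber17,LN26} & $K_2$ & any & orientation criterion\\ \hline
see \cite[\S1]{LN26} & path, $m\ge3$ & complete, $n\ge3$ & $mn-3$\\ \hline
\cite{LN26} & tree & tree & $(m-1)(n-1)$\\ \hline
\cite{LN26} & path & unicyclic & $(m-1)n$\\ \hline
\cite{LN26} & complete, $m\ge3$ & complete, $n\ge3$ & $mn$\\ \hline
\cite{LN26} & has an even cycle & has a cycle & $<|E(G)||E(H)|$\\ \hline
Theorem~\ref{thm:cyclic} & has a cycle & has a cycle & $mn-\sigma(G)-\sigma(H)$\\ \hline
Theorem~\ref{thm:tree} & tree & any & orientation criterion\\ \hline
\end{tabular}
\caption{Results for connected graphs. The first and sixth rows were proved in characteristic zero and in large characteristic.}
\label{tab:prior}
\end{table}

\subsection{Unimodular Binomials}

Both theorems rest on a general statement about binomials. A \emph{lattice} is a free abelian group $M$ of finite rank. A \emph{weight} on $M$ is an injective homomorphism $w:M\to\R$. For a nonzero polynomial $f\in\F[z_1,\dots,z_N]$ and a weight $w$ on $\Z^N$, let $\lead_w(f)\in\Z^N$ be the exponent of $f$ on which $w$ is largest.

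Polynomials with linearly independent leading exponents are algebraically independent. The converse fails in general, even if we may choose $w$. We show that it holds under the following hypothesis.

\begin{definition}
A finite family of nonzero vectors in a lattice $M$ is \emph{unimodular} if every linearly independent subfamily extends to a basis of $M$.
\end{definition}

\begin{theorem}\label{thm:unimodular}
Let $f_\nu=z^{u_\nu}-z^{v_\nu}$ for $\nu\in[r]$, and suppose that the family $(u_\nu-v_\nu)_{\nu\in[r]}$ is unimodular in $\Z^N$. Over every field $\F$,
\[
\trdeg_\F\F(f_1,\dots,f_r)=\max_w\ \rank\{\lead_w(f_1),\dots,\lead_w(f_r)\},
\]
where $w$ ranges over all weights. In particular, the left side does not depend on $\F$.
\end{theorem}

\begin{remark}
The hypothesis cannot be dropped. The binomials $z_1-z_2$ and $z_1^2-z_2^2$ are algebraically independent over $\Q$. They are dependent in characteristic $2$, and their leading exponents are parallel for every weight.
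\end{remark}

The use of degenerations to describe algebraic matroids goes back to Yu~\cite{Yu17} and Bernstein~\cite{Ber17}. Their tropical method requires all cones of a tropical variety at the outset, including those on which the two terms of a binomial have equal weight. Theorem~\ref{thm:unimodular} says that such ties can be ignored. Its proof is a multiplicative analogue of the description of functions on the chambers of a real hyperplane arrangement by Varchenko and Gelfand~\cite{VG87}. For the braid arrangement, the key Lemma~\ref{lem:chambers} is closely related to Greene's partial fraction identity~\cite{Gre92}.

\subsection{Proof Overview}

\paragraph{A Jacobian is determined by its limits.}
The logarithmic gradient of $z^u-z^v$ is $v+\theta\cdot(u-v)$, where $\theta=z^{u-v}/(z^{u-v}-1)$. As $z$ tends to infinity in a generic direction, $\theta$ tends to $0$ or $1$, and the gradient tends to the leading exponent. We show that a minor of the logarithmic Jacobian vanishes identically if all of these limits vanish. Its residue along a pole is a function of the same kind on a smaller torus, and the limits of the residue are differences of limits of the original. Induction removes all the poles and gives Theorem~\ref{thm:unimodular}. When $G$ is a tree the minors are unimodular, and Theorem~\ref{thm:tree} follows.

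\paragraph{Two cycles.}
The minors of a pair of cycles are also unimodular, so we may compute their transcendence degree over $\C$. We evaluate the Jacobian at a Vandermonde matrix whose nodes are well spread roots of unity. A Fourier transform splits the kernel into small cyclic recurrences. Each recurrence with a nonreal frequency is strictly contracting in one direction, so it has no periodic solution. The two real frequencies account exactly for bipartiteness.

\paragraph{From cycles to all graphs.}
Once a column of $X$ is known, the minors determine each adjacent column up to one parameter. If the adjacent column is not a leaf, a cycle of $G$ gives a nonzero algebraic equation for that parameter. So each leaf costs at most one degree of freedom, and the other vertices cost nothing. Row and column operations that fix all the minors give the matching bound.

\subsection{Further Applications and Connections}

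\subsubsection{Trees and Unicyclic Graphs}

The minimum in Theorem~\ref{thm:tree} can be evaluated when $H$ has only one cycle. The answer depends on $T$ only through its numbers of vertices and leaves. This contains Theorem~1.6(2) of \cite{LN26} and sharpens their Theorem~1.8(1).

\begin{corollary}\label{cor:unicyclic}
Let $T$ be a tree on $m\ge2$ vertices. Let $H$ be a connected graph on $n$ vertices with exactly one cycle, of length $g$. Over every field,
\[
\ell(J_{T,H})=(m-1)n-\max\{0,\ \sigma(T)+\beta(H)-g\}.
\]
\end{corollary}

\subsubsection{Generalized Binomial Edge Ideals}

The value $mn-3$ for a path and a complete graph extends to all connected graphs.

\begin{corollary}\label{cor:complete}
Let $G$ be a connected graph on $m\ge3$ vertices and let $n\ge3$. Over every field, $\ell(J_{G,K_n})=mn-\sigma(G)$.
\end{corollary}

\subsubsection{Hyperconnectivity and the Characteristic}

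Let $T=K_2$. A closed trail in $\Gamma_\cO$ is then the same thing as an alternating closed trail in the orientation of $H$. So Theorem~\ref{thm:tree} contains Bernstein's theorem, with a different proof. It also shows that the algebraic matroid of the maximal minors of a generic $2\times n$ matrix is the same over all fields. For the linear hyperconnectivity matroid, independence of the characteristic was proved by Tyomkyn~\cite{Tyo26}; see also \cite{BDGGL24} for the bipartite case.

Question~1.11 of \cite{LN26} asks, in its first part, whether the restrictions on the characteristic in their Theorem~1.1 and Proposition~1.4 are needed. The first of these statements identifies the algebraic matroid above with the hyperconnectivity matroid, and we have just seen that it holds over every field. The second equates $\ell(J_{G,H})$ with the rank of the Jacobian over $\F$, and it fails in characteristic $2$. Indeed, $\ell(J_{K_3,K_3})=9$ by Theorem~\ref{thm:cyclic}, while Euler's identity puts $X$ in the kernel of the $9\times9$ Jacobian.

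\subsection{Open Questions}

Like Bernstein's criterion, Theorem~\ref{thm:tree} optimizes over exponentially many orientations. We do not give a deterministic polynomial-time algorithm for that optimization.

\begin{question}
Is there a min--max formula for $\ell(J_{T,H})$ when $T$ is an arbitrary tree and $H$ has at least two cycles?
\end{question}

We also leave open Conjecture~6.7 of \cite{LN26}. It would imply that the path maximizes $\ell(J_{T,H})$ among trees $T$ of a given order. Corollaries~\ref{cor:unicyclic} and~\ref{cor:complete} confirm this consequence when $H$ is unicyclic or is complete with at least three vertices.

\subsection*{Notation}

We write $[n]=\{1,\dots,n\}$, and $C_n$ for the cycle of length $n$. The letters $i,j,k$ denote vertices of $G$, which index rows. In Sections~\ref{sec:trees}--\ref{sec:corollaries}, the letters $a,b,c$ denote vertices of $H$, which index columns. Let $\F(G,H)$ be the subfield of $\F(X)$ generated over $\F$ by the minors of $(G,H)$. The \emph{defect} of the pair is
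\[
d(G,H)=mn-\ell(J_{G,H})=\trdeg_{\F(G,H)}\F(X).
\]
We use the Jacobian criterion only in characteristic zero, where the transcendence degree of a family of polynomials equals the rank of its Jacobian matrix.

\subsection*{Organization}

Section~\ref{sec:unimodular} proves Theorem~\ref{thm:unimodular}, and Section~\ref{sec:trees} applies it to trees. Section~\ref{sec:cycles} treats pairs of cycles. Section~\ref{sec:cyclic} completes the proof of Theorem~\ref{thm:cyclic}, and Section~\ref{sec:corollaries} derives the corollaries.

\section{Unimodular Binomials: Proof of Theorem~\ref{thm:unimodular}}\label{sec:unimodular}

\subsection{Rational Functions Determined by Their Limits}

Let $M$ be a lattice. For $u\in M$, write $z^u$ for the corresponding character of the torus $\operatorname{Hom}(M,\C^*)$. For a nonzero $a\in M$ and a weight $w$, put
\[
\theta_a=\frac{z^a}{z^a-1},\qquad
h_a(w)=\begin{cases}1&\text{if }w(a)>0,\\0&\text{if }w(a)<0.\end{cases}
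\]
Then $\theta_{-a}=1-\theta_a$ and $h_{-a}=1-h_a$. At the point of the torus given by $z^u=t^{w(u)}$ for real $t>1$, the value of $\theta_a$ tends to $h_a(w)$ as $t\to\infty$.

Given vectors $a_1,\dots,a_r\in M$, call a polynomial $P\in\C[y_1,\dots,y_r]$ \emph{admissible} if it is a linear combination of monomials $\prod_{\nu\in S}y_\nu$ for which $(a_\nu)_{\nu\in S}$ is linearly independent.

\begin{lemma}\label{lem:chambers}
Let $a_1,\dots,a_r$ be a unimodular family in $M$, and let $P$ be admissible. Suppose that $P(h_{a_1}(w),\dots,h_{a_r}(w))=0$ for every weight $w$. Then the rational function $\Delta=P(\theta_{a_1},\dots,\theta_{a_r})$ is zero.
\end{lemma}

\begin{proof}
We use induction on the rank of $M$. In rank zero we have $r=0$, so $P$ is a constant and the hypothesis says that it is zero.

Every $a_\nu$ is primitive, so two parallel members of the family agree up to sign. If $a_\mu=\pm a_\nu$ with $\mu\ne\nu$, delete $a_\mu$ and substitute $y_\nu$ or $1-y_\nu$ for $y_\mu$, according to the sign. No monomial of $P$ contains both variables, so the new polynomial is admissible. Neither $\Delta$ nor the hypothesis changes. We may therefore assume that no two members are parallel.

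The only possible poles of $\Delta$ on the torus are the hypersurfaces $Z_\nu=\{z^{a_\nu}=1\}$. Fix $\nu$ and write
\[
P=y_\nu P_1+P_0,
\]
where $P_0$ and $P_1$ do not involve $y_\nu$. Since $a_\nu$ belongs to a basis of $M$, the quotient $\bar M=M/\Z a_\nu$ is a lattice and $Z_\nu$ is its torus. In particular $Z_\nu$ is irreducible, and $\theta_{a_\nu}$ has a simple pole along it. For $\mu\ne\nu$, the image $\bar a_\mu\in\bar M$ is nonzero. So $\theta_{a_\mu}$ has no pole along $Z_\nu$, and it restricts to $\theta_{\bar a_\mu}$ there.

A subfamily of the $\bar a_\mu$ is linearly independent exactly when the corresponding $a_\mu$, together with $a_\nu$, are linearly independent. Hence $(\bar a_\mu)_{\mu\ne\nu}$ is unimodular in $\bar M$, and $P_1$ is admissible for it.

Let $\bar w$ be a weight on $\bar M$. Weights are dense in $\operatorname{Hom}(M,\R)$, so we can choose weights $w^+$ and $w^-$ on $M$, close to the pullback of $\bar w$, with $w^+(a_\nu)>0>w^-(a_\nu)$. For all $\mu\ne\nu$ we then have $h_{a_\mu}(w^\pm)=h_{\bar a_\mu}(\bar w)$. Subtracting the hypothesis at $w^-$ from the hypothesis at $w^+$ gives
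\[
P_1\big((h_{\bar a_\mu}(\bar w))_{\mu\ne\nu}\big)=0.
\]
By induction, $P_1((\theta_{a_\mu})_{\mu\ne\nu})$ vanishes on $Z_\nu$. This cancels the simple pole of $\theta_{a_\nu}$, so $\Delta$ has no pole along $Z_\nu$.

As $\nu$ was arbitrary, $\Delta$ is regular on the torus. Thus it is a Laurent polynomial $\sum_u\gamma_uz^u$. For every weight $w$, the hypothesis gives
\[
\lim_{t\to\infty}\sum_u\gamma_ut^{w(u)}=P(h_{a_1}(w),\dots,h_{a_r}(w))=0.
\]
The numbers $w(u)$ are distinct, so $w(u)<0$ whenever $\gamma_u\ne0$. The same holds for the weight $-w$. Therefore every $\gamma_u$ is zero.
\end{proof}

\subsection{Leading Monomials Witness Independence}

\begin{proof}[Proof of Theorem~\ref{thm:unimodular}]
Suppose that some of the $f_\nu$ have linearly independent leading exponents for a weight $w$. Distinct monomials in these $f_\nu$ then have distinct leading exponents. So no nontrivial linear combination of such monomials vanishes, and these $f_\nu$ are algebraically independent over $\F$. This proves that the left side is at least the right side.

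Conversely, suppose after renumbering that $f_1,\dots,f_\rho$ are algebraically independent over $\F$. They are then algebraically independent over $\Q$. Otherwise they would satisfy a relation with coprime integer coefficients, and its image over $\F$ would be a nonzero relation.

Put $a_\nu=u_\nu-v_\nu$. Since $f_\nu=z^{v_\nu}(z^{a_\nu}-1)$, we have
\[
\left(\frac{z_1}{f_\nu}\frac{\partial f_\nu}{\partial z_1},\dots,\frac{z_N}{f_\nu}\frac{\partial f_\nu}{\partial z_N}\right)=v_\nu+\theta_{a_\nu}a_\nu.
\]
By the Jacobian criterion, these $\rho$ rows are linearly independent. Fix $\rho$ columns on which their determinant is nonzero. Let $P(y_1,\dots,y_\rho)$ be the determinant of the rows $v_\nu+y_\nu a_\nu$ on the same columns.

The polynomial $P$ is multilinear. Its coefficient of $\prod_{\nu\in S}y_\nu$ is a determinant whose rows include the restrictions of $a_\nu$ for $\nu\in S$. So $P$ is admissible, and $P(\theta_{a_1},\dots,\theta_{a_\rho})\ne0$. By Lemma~\ref{lem:chambers}, there is a weight $w$ with $P(h_{a_1}(w),\dots,h_{a_\rho}(w))\ne0$. Finally, $v_\nu+h_{a_\nu}(w)a_\nu=\lead_w(f_\nu)$. Hence these $\rho$ leading exponents are linearly independent.
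\end{proof}

\section{Trees: Proof of Theorem~\ref{thm:tree}}\label{sec:trees}

Identify the exponent lattice of $\F[X]$ with $\Z^m\otimes\Z^n$. The difference of the two exponents of $p_{ij,ab}$ is
\begin{equation}\label{eq:difference}
(e_j-e_i)\otimes(e_b-e_a).
\end{equation}

\begin{lemma}\label{lem:tree-unimodular}
If $T$ is a tree, the vectors \eqref{eq:difference} with $ij\in E(T)$ and $ab\in E(H)$ form a unimodular family.
\end{lemma}

\begin{proof}
The vectors $e_j-e_i$ for $ij\in E(T)$, together with $e_1$, form a basis of $\Z^m$. This basis splits $\Z^m\otimes\Z^n$ into $m$ copies of $\Z^n$, and each vector \eqref{eq:difference} lies in one copy. Within a copy, a linearly independent subfamily consists of the vectors $e_b-e_a$ for the edges of a forest on $[n]$. Adding one unit vector for each component of the forest gives a basis of $\Z^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
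Let $w=(w_{ia})$ be a weight. For each edge $ij$ of $T$, define heights $\eta^{ij}_a=w_{ja}-w_{ia}$ on the vertices of $H$. The leading monomial of $p_{ij,ab}$ is $x_{ia}x_{jb}$ exactly when $\eta^{ij}_a<\eta^{ij}_b$. Orienting each edge of $H$ toward its higher endpoint gives an acyclic orientation $O_{ij}$. The leading exponents of the minors are then the unsigned incidence vectors of the edges of $\Gamma_\cO$.

Every orientation system arises in this way. Each acyclic orientation is induced by a height function with distinct values. Since $T$ has no cycles, we can solve $w_{ja}-w_{ia}=\eta^{ij}_a$ for arbitrary prescribed heights, and then perturb $w$ slightly to make it injective.

The bipartition of $T$ makes $\Gamma_\cO$ bipartite. In a bipartite graph, a set of unsigned incidence vectors is linearly independent exactly when the edges form a forest. In particular, all the incidence vectors together have rank $mn-\kappa(\Gamma_\cO)$. By Lemma~\ref{lem:tree-unimodular}, Theorem~\ref{thm:unimodular} applies to every set of minors of $(T,H)$. Both assertions follow.
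\end{proof}

\section{Pairs of Cycles}\label{sec:cycles}

This section proves the base case of Theorem~\ref{thm:cyclic}.

\begin{proposition}\label{prop:cycles}
Over every field, $d(C_m,C_n)\le\beta(C_m)+\beta(C_n)$ for all $m,n\ge3$.
\end{proposition}

We index rows by $\Z/m$ and columns by $\Z/n$. The minors are $p_{i\,i+1,\,a\,a+1}$, one for each cell $(i,a)$.

\subsection{Reduction to Characteristic Zero}

\begin{lemma}\label{lem:cycle-unimodular}
The vectors $g_{ia}=(e_{i+1}-e_i)\otimes(e_{a+1}-e_a)$ form a unimodular family in $\Z^m\otimes\Z^n$.
\end{lemma}

\begin{proof}
The vectors $e_{i+1}-e_i$ generate a direct summand of $\Z^m$, and their only linear relation is that they sum to zero. The same is true in $\Z^n$. Hence the $g_{ia}$ generate a direct summand of $\Z^m\otimes\Z^n$. Also, $\sum c_{ia}g_{ia}=0$ holds over $\Q$ exactly when $c_{ia}=\alpha_i+\gamma_a$ for some rational numbers $\alpha_i$ and $\gamma_a$.

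Regard the cells as the edges of $K_{m,n}$, and let $S$ be a set of cells whose vectors are linearly independent. The cells outside $S$ form a connected spanning subgraph of $K_{m,n}$. If they did not, take one of its components. Put $\alpha_i=1$ on the rows of that component, $\gamma_a=-1$ on its columns, and $0$ elsewhere. This would be a nonzero relation supported on $S$.

It suffices to show that if $y=\sum_{(i,a)\in S}c_{ia}g_{ia}$ is an integer vector with all $c_{ia}\in\Q$, then all $c_{ia}\in\Z$. Put $c_{ia}=0$ outside $S$. By the first paragraph, $y=\sum c'_{ia}g_{ia}$ for some integers $c'_{ia}$, and $c_{ia}-c'_{ia}=\alpha_i+\gamma_a$. So $\alpha_i+\gamma_a\in\Z$ for each cell outside $S$. By connectivity, all the $\alpha_i$ and all the $-\gamma_a$ are congruent modulo $\Z$. Therefore every $c_{ia}$ is an integer.
\end{proof}

By Theorem~\ref{thm:unimodular}, the defect $d(C_m,C_n)$ does not depend on the field. Over $\C$, it is at most the dimension of the kernel of the Jacobian at any chosen matrix.

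\subsection{A Vandermonde Specialization}

\begin{proof}[Proof of Proposition~\ref{prop:cycles}]
By symmetry, assume $3\le m\le n$. Write $n=\sum_{i\in\Z/m}k_i$ with positive integers $k_i$ that are as equal as possible. Then $k_i\le\lceil n/3\rceil\le n/2$. Since $m\ge3$, at most one $k_i$ equals $n/2$.

Let $\zeta=\exp(2\pi\sqrt{-1}/n)$ and $\chi_i=\zeta^{k_i}$. All the $\chi_i$ lie in the open upper half-plane, except that one of them may equal $-1$. Choose $c_i\in\Z/n$ with $c_{i+1}-c_i=k_i$, which is possible because the $k_i$ sum to $n$. We evaluate the Jacobian at
\[
x_{ia}=\zeta^{c_ia}.
\]
At this point, $x_{ia}x_{i+1,a+1}=\chi_i\,x_{i,a+1}x_{i+1,a}$. Write a tangent vector as $(x_{ia}u_{ia})$. It lies in the kernel of the Jacobian exactly when
\[
\chi_i\,(u_{ia}+u_{i+1,a+1})=u_{i,a+1}+u_{i+1,a}\qquad\text{for all }i,a.
\]
These equations are invariant under $a\mapsto a+1$. So the kernel is the direct sum, over the $n$th roots of unity $\eta$, of the spaces of solutions of the form $u_{ia}=v_i\eta^a$. For such a solution the equations become
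\begin{equation}\label{eq:recurrence}
(\chi_i-\eta)\,v_i=(1-\chi_i\eta)\,v_{i+1}\qquad(i\in\Z/m).
\end{equation}
Note that $|1-\chi_i\eta|=|\chi_i-\bar\eta|$. There are four cases.

\begin{itemize}
\item Suppose $\operatorname{Im}\eta>0$. Then $|\chi_i-\bar\eta|$ is nonzero and at least $|\chi_i-\eta|$, with strict inequality unless $\chi_i=-1$. So $|v_{i+1}|=r_i|v_i|$, where all $r_i\le1$ and $\prod_ir_i<1$. Going once around the cycle gives $v=0$.
\item Suppose $\operatorname{Im}\eta<0$. The same argument, with $v_i$ and $v_{i+1}$ exchanged, gives $v=0$.
\item Suppose $\eta=1$. No $\chi_i$ equals $1$, so \eqref{eq:recurrence} says that $v_{i+1}=-v_i$. The solution space has dimension $\beta(C_m)$.
\item Suppose $\eta=-1$, which occurs only when $n$ is even. Then \eqref{eq:recurrence} says that $(1+\chi_i)(v_i-v_{i+1})=0$. At most one factor $1+\chi_i$ vanishes, so $v$ is constant. The solution space has dimension $1$.
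\end{itemize}
The kernel therefore has dimension $\beta(C_m)+\beta(C_n)$.
\end{proof}

\section{Graphs with Cycles: Proof of Theorem~\ref{thm:cyclic}}\label{sec:cyclic}

The two lemmas of this section hold over an arbitrary field $\F$.

\subsection{Symmetries Give a Lower Bound on the Defect}

\begin{lemma}\label{lem:symmetry}
Let $G$ and $H$ be connected graphs with at least three vertices each, and suppose that $H$ contains a cycle. Then $d(G,H)\ge\sigma(G)+\sigma(H)$.
\end{lemma}

\begin{proof}
Each of the following row operations fixes every minor of $(G,H)$.
\begin{enumerate}
\item[(i)] If $i$ is a leaf of $G$ with neighbor $j$, add a multiple of row $j$ to row $i$.
\item[(ii)] If $G$ is bipartite, multiply the rows on one side by a nonzero scalar, and divide the rows on the other side by the same scalar.
\end{enumerate}
The analogous column operations do so as well. We apply these operations to $X$, with scalars in an algebraic closure of $\F(X)$.

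In both graphs, the neighbor of a leaf is not a leaf. Fix a row $i_0$ that is not a leaf, and adjacent columns $a_0,a_1$ on a cycle of $H$. First use row operations (i) to make entry $(i,a_0)$ zero for every leaf $i$ of $G$. Next use column operations (i) to make entry $(i_0,b)$ zero for every leaf $b$ of $H$. Every pivot lies in a row and a column that are not leaves, so it is an unchanged entry of $X$. The second step does not alter column $a_0$.

Operations (ii) preserve these zeros. They multiply entries $(i_0,a_0)$ and $(i_0,a_1)$ by $\tau\rho$ and $\tau\rho^{-1}$ respectively. Here $\tau$ is free if $G$ is bipartite and is $1$ otherwise, and the same holds for $\rho$ and $H$. So we can make $\beta(G)+\beta(H)$ of these two entries equal to $1$.

The resulting matrix has the same minors as $X$, and $\sigma(G)+\sigma(H)$ of its entries lie in $\F$. The minors are polynomials in its remaining $mn-\sigma(G)-\sigma(H)$ entries, which bounds their transcendence degree.
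\end{proof}

\subsection{One Column Determines the Others up to Leaves}

We will repeatedly use the identity
\begin{equation}\label{eq:slopes}
\frac{p_{ij,ab}}{x_{ia}x_{ja}}=\frac{x_{jb}}{x_{ja}}-\frac{x_{ib}}{x_{ia}}.
\end{equation}

\begin{lemma}\label{lem:propagate}
Let $G$ and $H$ be connected, and suppose that $G$ contains a cycle. For every column $a_0$, the transcendence degree of $\F(X)$ over $\F(G,H)(x_{1a_0},\dots,x_{ma_0})$ is at most $\lambda(H)$.
\end{lemma}

\begin{proof}
Adjoin to $\F(G,H)$ the entries of column $a_0$, and the entry $x_{1b}$ for each leaf $b$ of $H$. Let $L$ consist of the elements of $\F(X)$ that are algebraic over the resulting field. We show that $L=\F(X)$. Since $H$ is connected, it is enough to prove that if column $a$ lies in $L$ and $ab\in E(H)$, then column $b$ lies in $L$.

Put $\tau=x_{1b}/x_{1a}$ and $\delta_i=x_{ib}/x_{ia}-\tau$. The $\delta_i$ are distinct, and
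\begin{equation}\label{eq:one-parameter}
x_{ib}=x_{ia}(\tau+\delta_i).
\end{equation}
Summing \eqref{eq:slopes} along a path in $G$ from $1$ to $i$ shows that $\delta_i\in L$. It remains to show that $\tau\in L$. This is immediate if $b$ is a leaf.

Otherwise, let $c\ne a$ be a neighbor of $b$. Let $i_1,\dots,i_g$ be a cycle of $G$, with subscripts read modulo $g$. Applying \eqref{eq:slopes} to the columns $b,c$ and summing around the cycle gives
\[
\sum_{t=1}^g\frac{p_{i_ti_{t+1},bc}}{x_{i_tb}\,x_{i_{t+1}b}}=0.
\]
By \eqref{eq:one-parameter}, this says that $\tau$ is a zero of the rational function
\[
R(Y)=\sum_{t=1}^g\frac{\gamma_t}{(Y+\delta_{i_t})(Y+\delta_{i_{t+1}})}\in L(Y),
\qquad\text{where}\quad
\gamma_t=\frac{p_{i_ti_{t+1},bc}}{x_{i_ta}\,x_{i_{t+1}a}}.
\]
The residue of $R$ at $Y=-\delta_{i_2}$ is
\[
\frac{\gamma_1}{\delta_{i_1}-\delta_{i_2}}+\frac{\gamma_2}{\delta_{i_3}-\delta_{i_2}}.
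\]
The indeterminate $x_{i_1c}$ occurs in $\gamma_1$. It does not occur in $\gamma_2$, because $g\ge3$, and it does not occur in any $\delta_i$, because $c\notin\{a,b\}$. So the residue is nonzero, and $R\ne0$. Hence $\tau$ is algebraic over $L$, and so $\tau\in L$.
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Choose cycles $C\subseteq G$ and $C'\subseteq H$, each of odd length if possible. Then $\beta(C)=\beta(G)$ and $\beta(C')=\beta(H)$.

A column indexed by a vertex of $C'$ has transcendence degree at most $d(G,C')$ over $\F(G,C')$, and hence over the larger field $\F(G,H)$. So Lemma~\ref{lem:propagate} gives
\[
d(G,H)\le d(G,C')+\lambda(H).
\]
The same argument, applied to the transposed pair $(C',G)$, gives
\[
d(G,C')\le d(C,C')+\lambda(G).
\]
By Proposition~\ref{prop:cycles}, we conclude that
\[
d(G,H)\le\beta(G)+\beta(H)+\lambda(G)+\lambda(H)=\sigma(G)+\sigma(H).
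\]
Lemma~\ref{lem:symmetry} is the reverse inequality.
\end{proof}

\section{Proofs of the Corollaries}\label{sec:corollaries}

\subsection{Independent Pairs and the Odd Cycle Conjecture}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(a) If one graph is a tree, this is Theorem~\ref{thm:tree}. Otherwise $|E(G)|\ge m$ and $|E(H)|\ge n$. By Theorem~\ref{thm:cyclic}, the equality $\ell(J_{G,H})=|E(G)||E(H)|$ then holds exactly when $|E(G)|=m$, $|E(H)|=n$ and $\sigma(G)=\sigma(H)=0$. These conditions say that both graphs are odd cycles.

(b) We have $\ell(J_{G,H})=mn$ exactly when every pair of components has defect zero. A pair with a bipartite member has positive defect, since operation (ii) from Lemma~\ref{lem:symmetry} makes one entry equal to $1$ without changing the minors. If no component is bipartite, then every component contains a cycle. By Theorem~\ref{thm:cyclic}, the defects are then all zero exactly when there are no leaves.

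(c) Suppose $\ell(J_{G,H})=|E(G)||E(H)|=mn$. By (b), both graphs have minimum degree at least $2$, so $|E(G)|\ge m$ and $|E(H)|\ge n$. Both inequalities must be equalities, so both graphs are $2$-regular. They have no bipartite component, so they are disjoint unions of odd cycles. The converse follows from (b).
\end{proof}

\subsection{Trees and Unicyclic Graphs}

\begin{lemma}\label{lem:tree-cycle}
For a tree $T$ on $m\ge2$ vertices, $d(T,C_g)=\max\{g,\ \sigma(T)+\beta(C_g)\}$ over every field.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:tree} we may work over $\Q$. There are $(m-1)g$ minors, so $d(T,C_g)\ge g$. If $m\ge3$, Lemma~\ref{lem:symmetry} gives $d(T,C_g)\ge\sigma(T)+\beta(C_g)$. If $m=2$, this follows from $\sigma(T)+\beta(C_g)=3+\beta(C_g)\le g$. It remains to show that $d(T,C_g)$ is at most one of the two quantities.

For a subtree $T'$, let $N(T')$ be the kernel of the Jacobian of the minors of $(T',C_g)$, taken with respect to the variables in the rows of $T'$. Write its vectors as $(x_{ia}u_{ia})$. If $T'$ is a single vertex, then $\dim N(T')=g$. We grow $T'$ to $T$ by attaching one leaf at a time.

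Attach a new leaf $k$ to a vertex $j$ of $T'$, and use $s_a=x_{ka}/x_{ja}$ as coordinates for the new row. The new minors are $x_{ja}x_{j,a+1}(s_{a+1}-s_a)$. So a vector of $N(T')$ extends to the new kernel exactly when the system
\[
\dot s_{a+1}-\dot s_a=-(u_{ja}+u_{j,a+1})(s_{a+1}-s_a)\qquad(a\in\Z/g)
\]
has a solution $\dot s$. In that case the solutions form an affine line. A solution exists exactly when the right sides sum to zero, that is, when
\begin{equation}\label{eq:closing}
\sum_{a\in\Z/g}s_a\,(u_{j,a-1}-u_{j,a+1})=0.
\end{equation}
Thus the dimension of the kernel does not change, unless \eqref{eq:closing} holds on all of $N(T')$. If that never happens, then $d(T,C_g)=g$.

Suppose it happens at some step. The space $N(T')$ has a basis defined over the field generated by the rows of $T'$, and the $s_a$ are algebraically independent over that field. So $u_{j,a-1}=u_{j,a+1}$ for all $a$ and all vectors of $N(T')$. Every vector of $N(T)$ restricts to a vector of $N(T')$. Hence the projection of $N(T)$ to row $j$ has dimension at most $1+\beta(C_g)$. By the Jacobian criterion, this dimension is the transcendence degree of row $j$ over $\Q(T,C_g)$. Lemma~\ref{lem:propagate}, applied to the transposed pair, now gives
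\[
d(T,C_g)\le1+\beta(C_g)+\lambda(T)=\sigma(T)+\beta(C_g).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:unicyclic}]
If $H=C_g$, this is Lemma~\ref{lem:tree-cycle}. Any other $H$ is obtained from its cycle by repeatedly attaching a leaf $b$ to an existing vertex $a$. The ratios $x_{ib}/x_{ia}$ are algebraically independent over the old columns. By \eqref{eq:slopes}, the $m-1$ new minors are their differences along the edges of $T$, up to nonzero factors from the old columns. So the new minors are algebraically independent over the old columns, and each step increases the analytic spread by exactly $m-1$.
\end{proof}

\subsection{Complete Graphs}

\begin{proof}[Proof of Corollary~\ref{cor:complete}]
We have $\sigma(K_n)=0$. So Theorem~\ref{thm:cyclic} gives the result when $G$ contains a cycle. Suppose that $G$ is a tree, so that $\sigma(G)\ge3$. Lemma~\ref{lem:symmetry} gives $d(G,K_n)\ge\sigma(G)$, and Lemma~\ref{lem:tree-cycle} gives $d(G,K_3)=\sigma(G)$.

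It therefore suffices to show that every column $b>3$ lies in the field $L$ generated by the minors of $(G,K_n)$ and the first three columns. As in \eqref{eq:one-parameter}, we have $x_{ib}=x_{i1}(\tau+\delta_i)$ with all $\delta_i\in L$. For any edge $ij$ of $G$,
\[
p_{ij,2b}-\tau\,(x_{i2}x_{j1}-x_{i1}x_{j2})=x_{i2}x_{j1}\delta_j-x_{i1}x_{j2}\delta_i\in L.
\]
The coefficient of $\tau$ is a nonzero element of $L$, so $\tau\in L$.
\end{proof}

\end{document}
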